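\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the adaptive convergence rates\\
in spatially inhomogeneous linear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pensky (2013) studied linear inverse problems whose ill-posedness grows near a
singularity point. Her main theorem says that a hybrid of block thresholding and
the Galerkin method, tuned by Lepski's rule, attains the minimax rate over Besov
balls up to a logarithmic factor. We give a short, self-contained proof for the
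same estimator, the same range of parameters and the same power of the logarithm.

The only tail estimate in the proof comes from the moment generating function of
a squared Gaussian variable. The rest of the analysis of thresholding and level
selection is deterministic, and one inequality covers all regimes of the rate.
The proof also shows that Lepski's comparison need not be localized near the
singularity. We include a short proof of the lower bound, and we make explicit
the conventions on constants under which the original statement is read.
\end{abstract}

\section{Introduction}

\subsection{Formulation}

An unknown function $f\in L^2[0,1]$ is observed through a known bounded linear
operator $Q$ in Gaussian white noise. The data are
\begin{equation}\label{model}
\ip{y}{g}=\ip{Qf}{g}+\sqrt{\eps}\,\xi(g),\qquad g\in L^2[0,1],
\end{equation}
where $\xi$ is a centered Gaussian process with
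$\E[\xi(g_1)\xi(g_2)]=\ip{g_1}{g_2}$. If $Q$ damps all wavelets of a given scale
by about the same factor, one can recover $f$ by the wavelet--vaguelette
decomposition [see Donoho (1995) and Johnstone and Paul (2014)] or by the Galerkin
method [see Cohen, Hoffmann and Rei{\ss} (2004)].

In a \emph{spatially inhomogeneous} problem, the damping increases as the wavelet
approaches a point $x_0$, and the coefficients nearest to $x_0$ cannot be
estimated directly. The prototype is regression with a design density that
vanishes at $x_0$. Ga\"{\i}ffas (2005) found its pointwise rates. Antoniadis,
Pensky and Sapatinas (2014) found its global rates, using an estimator that is
linear near $x_0$ and thresholded elsewhere. Pensky (2013), referred to below as
[P], extended this construction to model \eqref{model}. Her main result,
Theorem~3 of [P], bounds the risk of the adaptive estimator, and Theorem~1 of [P]
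is the corresponding lower bound. We know of no later proof of these theorems.
Recent work on deconvolution with random design, such as Benhaddou (2026), keeps
the design density away from zero.

\subsection{Motivation}

The route to Theorem~3 in [P] passes through three lemmas, proved in a separate
supplement. Two of them bound the second and fourth moments of the errors of the
two parts of the estimator at a fixed resolution level, with a logarithmic
exponent that depends on the regime of the parameters. The third is a large
deviation inequality for the selected level. (Our comparison is with this chain
of statements; we have not consulted the supplement.)

Three observations shorten the route. First, the thresholding error at level $j$
does not depend on the lowest level $m$ of the estimator. A bound that holds for
each realization of the noise can therefore be used at the random level
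$\hat m$, and one maximum of normalized noise terms controls both thresholding
and selection. Fourth moments and a separate deviation inequality for $\hat m$
are then unnecessary. Second, it is enough to cut each level at one distance from
$x_0$, bounding the error by the signal inside the cut and by the noise outside.
One rule for placing the cut serves both regimes of the rate and the boundary
between them. Third, the same bound, with the cut as close to $x_0$ as possible,
shows that the oracle level passes Lepski's test even in the global norm.

Treating the noise as bounded on a likely event is an old idea. For thresholding,
see Donoho, Johnstone, Kerkyacharian and Picard (1995); for the method of Lepski
(1990), see Bauer and Pereverzev (2005) and Math\'e (2006). The comparison of the
error in a block with the smaller of its signal and its noise comes from Hall,
Kerkyacharian and Picard (1998) and Cai (1999). Lemma~\ref{lem:linear} below is
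the direct calculation for which the hypotheses of Lemma~2 of [P] were designed.
The lower bound uses the method of Assouad (1983).

\subsection{Objectives and layout}

We prove Theorems~1 and~3 of [P] without using any of the lemmas of that paper.
Section~\ref{sec:assumptions} lists the assumptions, Section~\ref{sec:lower}
gives the lower bound, and Section~\ref{sec:estimator} recalls the estimator.
Section~\ref{sec:errors} bounds the components of its error. The main theorem is
stated in Section~\ref{sec:adaptive}, and Section~\ref{sec:discussion} is a
discussion. Remarks~\ref{rem:assumptions} and~\ref{rem:constants} match our
hypotheses with the original ones. All proofs are in Section~\ref{sec:proofs}.

\section{Assumptions and definitions}\label{sec:assumptions}

Let $\varphi_{mk}$ and $\psi_{jk}$ be periodized, compactly supported scaling
functions and wavelets, so that $\{\varphi_{mk},\psi_{jk}:j\ge m\}$ is an
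orthonormal basis of $L^2[0,1]$ for every $m\ge m_1$. All levels below are at
least $m_1$, and at level $j$ the index $k$ runs over $0,\dots,2^j-1$. Write
$a_{mk}=\ip{f}{\varphi_{mk}}$ and $b_{jk}=\ip{f}{\psi_{jk}}$. Fix $x_0\in(0,1)$
and $D,D_0>0$, and put $d_{jk}=|k-2^jx_0|$. The \emph{singularity-affected}
indices are
\[
K_{0m}=\{k:d_{mk}<D_0\},\qquad K_{1j}=\{k:d_{jk}<D\}.
\]
Set $n=\max_m|K_{0m}|$ and
\[
\lambda_{jk}=\|Q\psi_{jk}\|,\qquad
\lambda_m^{-2}=\sum_{k\notin K_{0m}}\lambda_{mk}^{-2},\qquad
w_{mk}=Q\varphi_{mk},\qquad
\mathbf A^{(m)}=\bigl(\ip{w_{ml}}{w_{mk}}\bigr)_{l,k\in K_{0m}}.
\]
In the following assumptions, the multiplicative constants are positive and do
not depend on the levels.

\begin{itemize}
\item[(H1)] For some $\alpha,\beta\ge0$ and all $j,k$,
\[
C_{\lambda_0}2^{-j(\alpha+\beta)}(1+d_{jk})^\alpha\le\lambda_{jk}^2
\le C_\lambda2^{-j(\alpha+\beta)}(1+d_{jk})^\alpha .
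\]

\item[(H2)] There are functions $u_{jk}$, $k\notin K_{1j}$, and $t_{mk}$,
$k\notin K_{0m}$, with $Q^*u_{jk}=\psi_{jk}$ and $Q^*t_{mk}=\varphi_{mk}$, such
that for all real $c_k$
\[
\Bigl\|\sum_{k\notin K_{1j}}c_ku_{jk}\Bigr\|^2
\le C_u\sum_{k\notin K_{1j}}\frac{c_k^2}{\lambda_{jk}^2},\qquad
\Bigl\|\sum_{k\notin K_{0m}}c_kt_{mk}\Bigr\|^2
\le C_t\sum_{k\notin K_{0m}}\frac{c_k^2}{\lambda_{mk}^2}.
\]

\item[(H3)] The matrices $\mathbf A^{(m)}$ are invertible, and there are
$\rho_m>0$ such that, for all $l\in K_{0m}$,
\begin{gather}
\|w_{ml}\|\le C_{w2}\rho_m,\qquad
\|(\mathbf A^{(m)})^{-1}\|\le C_{A2}\rho_m^{-2},\qquad
C_{\rho\lambda}\rho_m^{-2}\le\lambda_m^{-2},\label{h3a}\\
\sum_{k\notin K_{0m}}\lambda_{mk}^{-2}\ip{w_{ml}}{w_{mk}}^2
\le K_1\rho_m^4\lambda_m^{-2},\qquad
\sum_{j\ge m}\sum_k|\ip{w_{ml}}{Q\psi_{jk}}|\le K_2\rho_m^2.\label{h3b}
\end{gather}
\end{itemize}

\begin{remark}[Relation to the original assumptions]\label{rem:assumptions}
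In the numbering of [P], (H1) is (2.5), (H2) is contained in (A1), (A2) and (A4),
and (H3) is contained in (A5) and (5.7)--(5.11). We do not need (A3).

The condition on $\kappa$ in Theorem~3 of [P] is written in terms of $C_{A2}$, so
that theorem has no admissible $\kappa$ unless $C_{A2}$ is finite. Nothing is
lost, therefore, by listing the bound on $(\mathbf A^{(m)})^{-1}$ as a
hypothesis. In [P] it is presented as a consequence of the linear independence
(A5), but independence gives no uniformity in $m$. For example, let
$Qf=\mu\cdot(q*f)$ be the injective operator of Section~7.1 of [P], with $D_0>1$.
All the functions $2^{m/2}w_{mk}$, $k\in K_{0m}$, converge in $L^2$ to the same
nonzero limit $\mu\,q(\cdot-x_0)$. Thus $2^m\rho_m^2$ is bounded away from zero,
while the smallest eigenvalue of $2^m\mathbf A^{(m)}$ tends to zero.
\end{remark}

\section{Lower bounds over Besov balls}\label{sec:lower}

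Throughout, $1\le p,q\le\infty$, $s\ge\max(1/2,1/p)$ and $s'=s+1/2-1/p$, so that
$s'\ge1/2$. The ball $B^s_{p,q}(A)$ consists of the functions with
\[
\|(a_{m_1k})_k\|_{\ell^p}
+\bigl\|\bigl(2^{js'}\|(b_{jk})_k\|_{\ell^p}\bigr)_{j\ge m_1}\bigr\|_{\ell^q}\le A.
\]
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that do not depend
on $\eps$, $A$, $f$, the indices or the realization of the noise. All statements
are for $\eps\le\eps_0$, where $\eps_0$ may depend on $A$ but not on $f$. The
rate is
\begin{equation}\label{rate}
\Delta=\Delta(\eps)=A^2\Bigl(\frac{\eps}{A^2}\Bigr)^{1/(1+\theta)},\qquad
\theta=\max\Bigl(\frac{\alpha+\beta}{2s'},\frac{\beta+1}{2s}\Bigr).
\end{equation}
The first term attains the maximum exactly when
$2s(\alpha-1)\ge(\beta+1)(1-2/p)$, so this is the rate (3.2) of [P].

\begin{theorem}\label{th:lower}
Under {\rm(H1)}, every estimator $\tilde f$ satisfies
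$\sup_{f\in B^s_{p,q}(A)}\E\|\tilde f-f\|^2\gtrsim\Delta(\eps)$.
\end{theorem}

\section{The hybrid estimator}\label{sec:estimator}

From now on, $\alpha\ge1$. Let $J$ be an integer with
$2^J\asymp\eps^{-2/(\alpha+\beta+2)}$, and put
\[
L=\ln(1/\eps),\qquad N_j=\eps2^{j(\alpha+\beta)},\qquad V_j=\eps\lambda_j^{-2}.
\]
By (H2), the estimators $\hat a_{mk}=\ip{y}{t_{mk}}$, $k\notin K_{0m}$, and
$\hat b_{jk}=\ip{y}{u_{jk}}$, $k\notin K_{1j}$, are unbiased. The remaining
$\hat a_{mk}$, $k\in K_{0m}$, solve the Galerkin equations
\begin{equation}\label{galerkin}
\sum_{k\in K_{0m}}\ip{w_{ml}}{w_{mk}}\hat a_{mk}
=\ip{y}{w_{ml}}-\sum_{k\notin K_{0m}}\ip{w_{ml}}{w_{mk}}\hat a_{mk},
\qquad l\in K_{0m}.
\end{equation}

At each level $j<J$, partition the indices $k\notin K_{1j}$ on each side of
$2^jx_0$ into blocks. The $l$th block $U$ on a side holds the indices with
$d_{jk}$ between $d_U=D+(l-1)L$ and $d_U+L$. An index at a common endpoint may go
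to either block, the outermost blocks may be shorter, and empty blocks are
ignored. Write $b_U$ and $\hat b_U$ for the vectors of coefficients in $U$, and
set
\[
R_U=LN_jd_U^{-\alpha},\qquad
\tilde b_U=\hat b_U\,\I\bigl(\|\hat b_U\|^2\ge\tau^2R_U\bigr).
\]
Put $\tilde b_{jk}=0$ if $k\in K_{1j}$ or $j\ge J$. The hybrid estimator with
lowest level $m<J$ is
\begin{equation}\label{estimator}
\hat f_m=\sum_k\hat a_{mk}\varphi_{mk}+\sum_{j\ge m}\sum_k\tilde b_{jk}\psi_{jk}.
\end{equation}

\section{The errors of the linear and the thresholded parts}\label{sec:errors}

In this section, (H1)--(H3) hold and $f\in B^s_{p,q}(A)$. Put
\[
S_j=A^22^{-2js'},\qquad\gamma=\max(1-2/p,0),\qquad H=L^{\I(\alpha=1)}.
\]
By H\"older's inequality, every nonempty set $K$ of indices satisfies
\begin{equation}\label{holder}
\sum_{k\in K}b_{jk}^2\le S_j|K|^\gamma .
\end{equation}
Summing (H1) gives $V_j\asymp N_j\bigl(1+\int_1^{2^j}u^{-\alpha}\,du\bigr)$; the
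sum defining $V_j$ is nonempty by \eqref{h3a}. Since $J\asymp L$, it follows that
\begin{equation}\label{vj}
N_j\lesssim V_j\lesssim HN_j,\qquad\sum_{i\le j}V_i\lesssim V_j\qquad(j\le J).
\end{equation}

The error of \eqref{estimator} splits as
\begin{equation}\label{split}
\hat f_m-f=X_m+Y_m+\sum_{j\ge m}g_j,
\end{equation}
where
\begin{gather*}
X_m=\sum_k(\hat a_{mk}-\E\hat a_{mk})\varphi_{mk},\qquad
g_j=\sum_{k\notin K_{1j}}(\tilde b_{jk}-b_{jk})\psi_{jk},\\
Y_m=\sum_{k\in K_{0m}}(\E\hat a_{mk}-a_{mk})\varphi_{mk}
-\sum_{j\ge m}\sum_{k\in K_{1j}}b_{jk}\psi_{jk}.
\end{gather*}
Here $X_m$ is Gaussian noise and $Y_m$ is a bias supported near $x_0$. The
thresholding errors $g_j$ are mutually orthogonal and do not depend on $m$.

\begin{lemma}\label{lem:linear}
One has $\E\|X_m\|^2\le C_0V_m$ and $\|Y_m\|^2\lesssim S_m$, where
\[
C_0=C_t+2nC_{A2}^2\bigl(C_{w2}^2/C_{\rho\lambda}+C_tK_1\bigr).
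\]
\end{lemma}

Fix the threshold constant $\tau$, and a constant $\kappa$ for Lepski's rule, both
positive, so that
\begin{equation}\label{tuning}
\tau^2\ge56\,C_u/C_{\lambda_0},\qquad\kappa^2\ge70\,C_0.
\end{equation}
We measure all of the noise by the single random variable
\begin{equation}\label{Z}
Z=\max\Bigl\{\max_U\frac{4\|\hat b_U-b_U\|^2}{\tau^2R_U},\
\max_{m<J}\frac{5\|X_m\|^2}{\kappa^2LV_m}\Bigr\},
\end{equation}
where $U$ runs over the blocks of all levels $j<J$.

\begin{lemma}\label{lem:noise}
One has $\E[Z\,\I(Z>1)]\lesssim\eps^2$.
\end{lemma}

The next lemma compares the signal within distance $x$ of $2^jx_0$ with the noise
beyond that distance. It replaces the division into regimes.

\begin{lemma}\label{lem:balance}
If $1\le x\le2^j$ and $S_jx^{1-2/p}\ge\Delta$, then $N_jx^{1-\alpha}\le\Delta$.
In particular, $\min(S_j,N_j)\le\Delta$ for all $j$.
\end{lemma}

\begin{lemma}\label{lem:threshold}
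For every realization of the noise,
$\sum_j\|g_j\|^2\lesssim(1+Z)LN_J+L\Delta$. If $Z\le1$, then
\begin{equation}\label{good}
\|g_j\|^2\lesssim LS_j+V_j\quad(j<J)\qquad\text{and}\qquad
\sum_{j\ge m_1}\|g_j\|^2\lesssim LH\Delta .
\end{equation}
\end{lemma}

\section{Adaptive choice of the resolution level}\label{sec:adaptive}

Let $\Omega_m$ be any measurable set that contains the supports of
$\varphi_{mk}$, $k\in K_{0m}$, and of $\psi_{jk}$, $j\ge m$, $k\in K_{1j}$. The
neighborhood of $x_0$ defined in (6.1) of [P] is one choice, and $[0,1]$ is
another. Lepski's rule is
\begin{equation}\label{lepski}
\hat m=\min\bigl\{m\in[m_1,J-1]:\
\|(\hat f_m-\hat f_j)\I_{\Omega_m}\|^2\le\kappa^2LV_j
\ \text{ for all }j\in[m,J-1]\bigr\}.
\end{equation}
The set is nonempty because it contains $J-1$.

\begin{theorem}\label{th:main}
Let $1\le p,q\le\infty$ and $s\ge\max(1/2,1/p)$. Assume {\rm(H1)--(H3)} with
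$\alpha\ge1$, and let $\tau$ and $\kappa$ satisfy \eqref{tuning}. Then, for all
sufficiently small $\eps$,
\[
\sup_{f\in B^s_{p,q}(A)}\E\|\hat f_{\hat m}-f\|^2
\lesssim\Delta(\eps)\,[\ln(1/\eps)]^{1+\I(\alpha=1)}.
\]
\end{theorem}

\begin{remark}[The original tuning constants]\label{rem:constants}
Theorem~3 of [P] takes $\tau^2=4C_uC_\lambda(\sqrt2\chi+1)^2$ with
$\chi^2\ge4+2/(2+\alpha+\beta)$, and $\kappa\ge\max(4C_\kappa,320C_t)$ with
\[
C_\kappa=2^{11}D_0^2C_{A2}^2\max\bigl(C_{w2}^2/C_{\rho\lambda},\,C_tK_1\bigr).
\]
We read these formulas with $C_\lambda\ge1/C_{\lambda_0}$ and $C_t\ge1$. Both
constants are upper bounds and may be enlarged, so this excludes no operator. Then
$\tau^2>58C_u/C_{\lambda_0}$. Also $n\le8D_0^2$: this follows from the count
$n\le2D_0$ used in [P], and it holds for every $D_0\ge1/2$. Hence
\[
70C_0\le70(C_t+C_\kappa/64)\le\kappa/2\le\kappa^2 .
\]
So \eqref{tuning} holds, and Theorem~\ref{th:main} contains Theorem~3 of [P].

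Some normalization is unavoidable. Replacing $Q$ by $cQ$ multiplies
$C_uC_\lambda$ by $c^2$ but the variances by $c^{-2}$. Take $f=0$ and a block $U$
with $l=2$ at level $J-1$. For small $c$, the unnormalized threshold gives a risk
of at least
$\E\|\hat b_U\|^2-\tau^2R_U\gtrsim R_U\gtrsim L^{1-\alpha}\eps^{1/3}$,
since $\|u_{jk}\|\ge1/\lambda_{jk}$. For large $s$, this is of larger order than
$L^2\Delta$.
\end{remark}

\section{Discussion}\label{sec:discussion}

The Galerkin equations enter the proof only through Lemma~\ref{lem:linear}.
Theorem~\ref{th:main} thus remains true for any estimators of $a_{mk}$,
$k\in K_{0m}$, that are linear in $y$ and obey the two bounds of that lemma. For
operators that violate the bound on $(\mathbf A^{(m)})^{-1}$, such as the one in
Remark~\ref{rem:assumptions}, these two bounds are what would have to be checked.

Part of the simplification comes from aiming directly at the adaptive theorem.
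Rule \eqref{lepski} already costs a factor $LH$ in the bound, so each of the
$O(L)$ levels may contribute $H\Delta$. Lemma~1 and Theorem~2 of [P] state finer
logarithmic exponents for a nonrandom level. We neither use nor reprove them.

\section{Proofs}\label{sec:proofs}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Take a level $j$, a set $K$ of indices and $b>0$ such that
$b|K|^{1/p}2^{js'}\le A$ and $b^2\lambda_{jk}^2\le\eps$ for $k\in K$. The
functions $b\sum_{k\in K}\omega_k\psi_{jk}$, $\omega\in\{0,1\}^K$, lie in
$B^s_{p,q}(A)$. If two of them differ only in $\omega_k$, the corresponding laws
$P,P'$ of the data have Kullback--Leibler divergence
$b^2\lambda_{jk}^2/(2\eps)\le1/2$. Pinsker's inequality gives
$\int\min(dP,dP')\ge1/2$. For $T=\ip{\tilde f}{\psi_{jk}}$ we have
$T^2+(T-b)^2\ge b^2/2$, so the two mean squared errors of $T$ add up to at least
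$b^2/4$. Averaging over $\omega$ and summing over $k$ shows that the maximal risk
is at least $|K|b^2/8$.

We use this twice. For $K=\{\lfloor2^jx_0\rfloor\}$ and $b=A2^{-js'}$, (H1) gives
$\lambda_{jk}^2\lesssim2^{-j(\alpha+\beta)}$, so we may take
$2^{j(2s'+\alpha+\beta)}\asymp A^2/\eps$. For $K=\{0,\dots,2^j-1\}$ and
$b=A2^{-j(s+1/2)}$, it gives $\lambda_{jk}^2\lesssim2^{-j\beta}$, so we may take
$2^{j(2s+\beta+1)}\asymp A^2/\eps$. The two lower bounds have orders
$A^2(\eps/A^2)^{2s'/(2s'+\alpha+\beta)}$ and $A^2(\eps/A^2)^{2s/(2s+\beta+1)}$.
The larger of these is $\Delta$.
\end{proof}

\subsection{The lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
By (H2), the indices $k\notin K_{0m}$ contribute at most $C_tV_m$ to
$\E\|X_m\|^2$. By (H2) and (H3), each right-hand side in \eqref{galerkin} has
variance at most
\[
2\eps\|w_{ml}\|^2
+2\eps C_t\sum_{k\notin K_{0m}}\lambda_{mk}^{-2}\ip{w_{ml}}{w_{mk}}^2
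\le2\rho_m^4\bigl(C_{w2}^2/C_{\rho\lambda}+C_tK_1\bigr)V_m .
\]
There are at most $n$ equations, and
$\|(\mathbf A^{(m)})^{-1}\|^2\le C_{A2}^2\rho_m^{-4}$. This proves the first
bound.

Taking expectations in \eqref{galerkin} and expanding $f$ in the basis gives
\[
\sum_{k\in K_{0m}}\ip{w_{ml}}{w_{mk}}(\E\hat a_{mk}-a_{mk})
=\sum_{j\ge m}\sum_kb_{jk}\ip{w_{ml}}{Q\psi_{jk}}.
\]
Since $b_{jk}^2\le S_m$, the right-hand side is at most $K_2\rho_m^2S_m^{1/2}$ in
absolute value, by \eqref{h3b}. Hence
$\|Y_m\|^2\le nC_{A2}^2K_2^2S_m+(2D+1)\sum_{j\ge m}S_j\lesssim S_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Each ratio in \eqref{Z} has the form $\zeta=\|G\|^2/(14L)$, where $G$ is a
centered Gaussian vector whose covariance eigenvalues satisfy $\mu_i\le1$ and
$\sum_i\mu_i\le L+1$. For $X_m$, Lemma~\ref{lem:linear} and \eqref{tuning} even
give $\sum_i\mu_i\le1$. A block $U$ has at most $L+1$ elements, and by (H1), (H2)
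and \eqref{tuning} the variance of $\hat b_U$ in any unit direction is at most
\[
\eps C_u\max_{k\in U}\lambda_{jk}^{-2}
\le\frac{C_u}{C_{\lambda_0}}N_jd_U^{-\alpha}\le\frac{\tau^2R_U}{56L},
\]
which is the claim for $U$. Since $1-\mu/2\ge e^{-\mu}$ on $[0,1]$ and $L\ge1$,
\[
\E[\zeta\,\I(\zeta>1)]\le\E e^{7L(\zeta-1)/2}
=e^{-7L/2}\prod_i(1-\mu_i/2)^{-1/2}
\le e^{-7L/2+(L+1)/2}=\sqrt e\,\eps^3 .
\]
Sum this over the ratios, of which there are at most $2^J+J\lesssim1/\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Write $2^j=xz$, so that $x,z\ge1$. The hypothesis reads
$x^{2s}z^{2s'}\le A^2/\Delta$. By \eqref{rate},
\[
N_jx^{1-\alpha}=\eps\,x^{\beta+1}z^{\alpha+\beta}
\le\eps\,(x^{2s}z^{2s'})^\theta\le\eps\,(A^2/\Delta)^\theta=\Delta .
\]
The last assertion is the case $x=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
\emph{Levels $j\ge J$.} Let $s^*=\min(s,s')$. By \eqref{holder},
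$\|g_j\|^2\le S_j2^{j\gamma}=A^22^{-2js^*}$. Since $2s^*\ge1$ and $2s^*\ge s'$,
we have $2s^*(2s'+\alpha+\beta)\ge s'(2+\alpha+\beta)$. So, for small $\eps$,
\[
\sum_{j\ge J}\|g_j\|^2\lesssim A^2\eps^{4s^*/(2+\alpha+\beta)}
\le A^2\eps^{2s'/(2s'+\alpha+\beta)}\le L\Delta .
\]

\emph{One block.} Thresholding moves $\hat b_U$ by at most $\tau R_U^{1/2}$, so
\begin{equation}\label{block1}
\|\tilde b_U-b_U\|^2\lesssim(1+Z)R_U .
\end{equation}
If $Z\le1$, then also
\begin{equation}\label{block2}
\|\tilde b_U-b_U\|\le\|b_U\|.
\end{equation}
Indeed, a discarded block gives equality, and a retained block has
$\|b_U\|\ge\tau R_U^{1/2}/2\ge\|\hat b_U-b_U\|$.

\emph{One level $j<J$.} Let $1\le x\le2^j$. Call a block \emph{far} if
$d_U\ge L+x$ and \emph{near} otherwise. A far block has
$R_U\le N_j\int_{d_U-L}^{d_U}u^{-\alpha}\,du$. On each side of $2^jx_0$, these
intervals of integration do not overlap and lie in $[x,2^j]$. Therefore
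\begin{equation}\label{far}
\sum_{U\text{ far}}R_U\le F_j(x):=2N_j\int_x^{2^j}u^{-\alpha}\,du
=2N_jx^{1-\alpha}\int_1^{2^j/x}u^{-\alpha}\,du\lesssim V_jx^{1-\alpha}.
\end{equation}
For $x=1$ there are at most four near blocks, each with
$R_U\le LN_jD^{-\alpha}$. So \eqref{block1}, \eqref{far} and \eqref{vj} give
\begin{equation}\label{crude}
\|g_j\|^2\lesssim(1+Z)LN_j .
\end{equation}
Summing over $j<J$ and adding the levels $j\ge J$ proves the first assertion.

Now let $Z\le1$. For any $x$, the near blocks contain $O(L+x)$ indices, and
$(L+x)^\gamma\le L+x^\gamma$. Apply \eqref{block2} and \eqref{holder} to the near
blocks, and \eqref{block1} to the far ones:
\begin{equation}\label{cut}
\|g_j\|^2\lesssim LS_j+S_jx^\gamma+F_j(x),\qquad1\le x\le2^j,
\end{equation}
uniformly in $x$. The choice $x=1$ gives the first bound in \eqref{good}.

\emph{Summation over $j<J$.} A level with $S_j>\Delta$ has $N_j\le\Delta$ by
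Lemma~\ref{lem:balance}. As $N_j$ is geometric, \eqref{crude} shows that these
levels contribute $O(L\Delta)$ in total.

At a level with $S_j\le\Delta$, take the largest $x\in[1,2^j]$ with
$S_jx^\gamma\le\Delta$. If $x=2^j$, then $F_j(x)=0$. Otherwise $\gamma=1-2/p>0$
and $S_jx^\gamma=\Delta$, so \eqref{far}, \eqref{vj} and Lemma~\ref{lem:balance}
give $F_j(x)\lesssim HN_jx^{1-\alpha}\le H\Delta$. In both cases, \eqref{cut}
yields $\|g_j\|^2\lesssim LS_j+H\Delta$. As $S_j$ is geometric and $J\asymp L$,
these levels contribute $O(LH\Delta)$ in total.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $Z>1$. By \eqref{split}, \eqref{vj} and
Lemmas~\ref{lem:linear} and~\ref{lem:threshold}, every $m<J$ satisfies
\[
\|\hat f_m-f\|^2\lesssim ZLHN_J+A^2+L\Delta\lesssim Z/\eps,
\]
because $N_J\asymp\eps^{-1+4/(\alpha+\beta+2)}$. By Lemma~\ref{lem:noise}, this
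event contributes $O(\eps)$ to the risk, and $\eps\le\Delta$. It remains to show
that $\|\hat f_{\hat m}-f\|^2\lesssim LH\Delta$ whenever $Z\le1$.

\emph{The oracle level.} Let $\delta\in(0,1]$ be a constant, to be chosen below;
until then, the implied constants do not depend on it. Let $m_0$ be the first
level with $S_{m_0}\le\delta N_{m_0}$. For small $\eps$, we have
$2^{m_0(2s'+\alpha+\beta)}\asymp A^2/(\delta\eps)$, and $m_1<m_0<J$ because
$2s'\ge1$. By minimality and Lemma~\ref{lem:balance},
\[
\delta N_{m_0-1}\le\min(S_{m_0-1},N_{m_0-1})\le\Delta .
\]
Since $V_j$ need not be monotone, let $m_*$ minimize $V_j$ over $m_0\le j<J$. By
\eqref{vj},
\begin{equation}\label{oracle}
V_{m_*}\le V_{m_0}\lesssim H\Delta/\delta,\qquad
S_{m_*}\le\delta N_{m_*}\lesssim\delta V_{m_*}.
\end{equation}

\emph{The oracle level passes the test.} Let $m_*\le j<J$, so that
$V_{m_*}\le V_j$. By \eqref{split},
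\[
\hat f_{m_*}-\hat f_j=(X_{m_*}-X_j)
+\Bigl(Y_{m_*}-Y_j+\sum_{m_*\le i<j}g_i\Bigr).
\]
As $Z\le1$, the first term has norm at most
$2\kappa(LV_j/5)^{1/2}\le0.9\,\kappa(LV_j)^{1/2}$. By Lemma~\ref{lem:linear},
\eqref{good}, \eqref{vj} and \eqref{oracle}, the squared norm of the second term
is
\[
\lesssim S_{m_*}+\sum_{m_*\le i<j}(LS_i+V_i)
\lesssim LS_{m_*}+V_j\lesssim(\delta+1/L)\,LV_j .
\]
Fix $\delta$ so small that this squared norm is at most $0.01\,\kappa^2LV_j$ for
all small $\eps$. Then $\|\hat f_{m_*}-\hat f_j\|^2\le\kappa^2LV_j$ for all such
$j$, and hence $\hat m\le m_*$.

\emph{Conclusion.} On $\Omega_{\hat m}$, compare $\hat f_{\hat m}$ with
$\hat f_{m_*}$ using \eqref{lepski}. Outside $\Omega_{\hat m}$, the term
$Y_{\hat m}$ in \eqref{split} vanishes. Thus
\[
\|\hat f_{\hat m}-f\|\le\kappa(LV_{m_*})^{1/2}+\|\hat f_{m_*}-f\|
+\|X_{\hat m}\|+\Bigl\|\sum_{j\ge\hat m}g_j\Bigr\|.
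\]
Expand $\hat f_{m_*}-f$ by \eqref{split}. For every $m\le m_*$, we have
$\|X_m\|^2\lesssim LV_m\lesssim LV_{m_*}$ by $Z\le1$ and \eqref{vj}. So
Lemma~\ref{lem:linear}, \eqref{oracle} and \eqref{good} give
\[
\|\hat f_{\hat m}-f\|^2\lesssim LV_{m_*}+S_{m_*}+\sum_{j\ge m_1}\|g_j\|^2
\lesssim LH\Delta .\qedhere
\]
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Antoniadis, A., Pensky, M. and Sapatinas, T. (2014). Nonparametric regression
estimation based on spatially inhomogeneous data: minimax global convergence
rates and adaptivity. \emph{ESAIM Probab. Stat.} \textbf{18} 1--41.
arXiv:1106.4461.

Assouad, P. (1983). Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{296} 1021--1024.

Bauer, F. and Pereverzev, S. (2005). Regularization without preliminary knowledge
of smoothness and error behaviour. \emph{European J. Appl. Math.} \textbf{16}
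303--317.

Benhaddou, R. (2026). Minimax estimation for simultaneous deconvolution model in
random design using wavelets. arXiv:2611.23439.

Cai, T. T. (1999). Adaptive wavelet estimation: a block thresholding and oracle
inequality approach. \emph{Ann. Statist.} \textbf{27} 898--924.

Cohen, A., Hoffmann, M. and Rei{\ss}, M. (2004). Adaptive wavelet Galerkin
methods for linear inverse problems. \emph{SIAM J. Numer. Anal.} \textbf{42}
1479--1501.

Donoho, D. L. (1995). Nonlinear solution of linear inverse problems by
wavelet--vaguelette decomposition. \emph{Appl. Comput. Harmon. Anal.} \textbf{2}
101--126.

Donoho, D. L., Johnstone, I. M., Kerkyacharian, G. and Picard, D. (1995). Wavelet
shrinkage: asymptopia? \emph{J. Roy. Statist. Soc. Ser. B} \textbf{57} 301--369.

Ga\"{\i}ffas, S. (2005). Convergence rates for pointwise curve estimation with a
degenerate design. \emph{Math. Methods Statist.} \textbf{14} 1--27.

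Hall, P., Kerkyacharian, G. and Picard, D. (1998). Block threshold rules for
curve estimation using kernel and wavelet methods. \emph{Ann. Statist.}
\textbf{26} 922--942.

Johnstone, I. M. and Paul, D. (2014). Adaptation in some linear inverse problems.
\emph{Stat} \textbf{3} 187--199. arXiv:1310.7149.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white
noise. \emph{Theory Probab. Appl.} \textbf{35} 454--466.

Math\'e, P. (2006). The Lepskii principle revisited. \emph{Inverse Problems}
\textbf{22} L11--L15.

Pensky, M. (2013). Spatially inhomogeneous linear inverse problems with possible
singularities. \emph{Ann. Statist.} \textbf{41} 2668--2697. arXiv:1206.4340.
Supplement: DOI 10.1214/13-AOS1166SUPP.

\endgroup
\end{document}
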